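\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand\CC{{\mathbb C}}
\newcommand\NN{{\mathbb N}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\kk{{\Bbbk}}
\newcommand\sC{{\mathscr C}}
\newcommand\sM{{\mathscr M}}
\newcommand\pp{{\mathfrak p}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\qdeg}{qdeg}

\begin{document}

\title[Andean components by polynomial division]
{Andean components of codimension two lattice basis ideals
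by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 13F65; Secondary: 13P15, 33C70}

\begin{abstract}
We give a short proof, based on division by monic polynomials, of the
formula of Eser and Matusevich for the Andean primary components of a
codimension two lattice basis ideal. The proof works over every field.
We then read off the Andean arrangement from the formula.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Fix a field $\kk$. An ideal of $\kk[x]=\kk[x_1,\dots,x_n]$ is
\emph{binomial} if it is generated by polynomials having no more than two
terms each. Such ideals include the defining ideals of toric varieties,
and their primary decompositions govern the solution spaces of
hypergeometric systems of differential equations~\cite{DMM-D,BMW}.

The theory of these decompositions begins with Eisenbud and
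Sturmfels~\cite{ES}, who proved that, for $\kk$ algebraically closed,
every binomial ideal is an intersection of binomial primary ideals.
Dickenstein, Matusevich and Miller~\cite{DMM} described the components
in characteristic zero by means of graphs on lattice points.
Decompositions that need no hypothesis on the field were obtained by
Kahle and Miller~\cite{KM} and, for cellular ideals, by Eser and
Matusevich~\cite{EM-cell}. To turn any of these general results into a
closed formula for a given family of ideals, one must still work out
which monomials lie in each component.

For \emph{codimension two lattice basis ideals}
(Definition~\ref{def:lattice basis}), this has been done. Their
components are of two kinds, \emph{toral} and \emph{Andean}. The toral
ones are described by results in~\cite{ES,DMS,DMM}. A formula for the
Andean ones is the main result of Eser and
Matusevich~\cite[Theorem~5.1]{EM}. Their proof, the only one we know of,
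starts from the graph description in~\cite{DMM}, passes from $n$
variables to three, cuts the resulting graph into slices, and finds the
infinite connected components of each slice by following the turns of
paths in a planar band.

The purpose of this article is to prove the same formula directly; see
Theorem~\ref{thm:component}. Once the variables outside the associated
prime are inverted, the two generators of the ideal become binary forms
$X^r-\alpha Y^r$ and $X^s-\beta Y^s$, with $r$ and $s$ coprime. The
formula is a sum of two ideals, one accounting for the degrees at least
$r+s-1$ and the other for the lower degrees, and both ranges are handled
by division with remainder. The proof uses no graphs and no theorems on
binomial ideals. The only result it quotes is that primary decomposition
is compatible with localization.

The motivation for~\cite{EM} was to compute the \emph{Andean
arrangement} (Definition~\ref{def:Andean}), which detects the parameters
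where a bivariate Horn system fails to be holonomic. We derive this
arrangement in Proposition~\ref{prop:qdeg}, and in doing so correct a
closed form given in the March 2014 version of~\cite{EM}. All our
references to~\cite{EM} are to that version.

\section{Pairs of binomials in two variables}
\label{sec:two variables}

This section contains the one computation on which the main theorem
rests. It compares the ideals that two binomial forms generate over a
ring and over a field containing that ring.

\begin{notation}
\label{not:forms}
Let $R$ be a subring of a field $K$, let $r,s$ be coprime positive
integers, and let $\alpha,\beta$ be units of $R$ with
$\alpha^s\neq\beta^r$. Set
\[
f=X^r-\alpha Y^r,\qquad g=X^s-\beta Y^s .
\]
\end{notation}

Recall that if an element of $R[X]$ is divided in $K[X]$ by a monic
element of $R[X]$, then the quotient and the remainder both lie in
$R[X]$.

\begin{proposition}
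\label{prop:division}
With Notation~\ref{not:forms}, let $h\in R[X,Y]$ be a form of degree $t$.
\begin{enumerate}
\item If $t\geq r+s-1$, then $h\in K[X,Y]\cdot\ideal{f,g}$.
\item If $t<r+s-1$ and $h\in K[X,Y]\cdot\ideal{f,g}$, then
$h\in R[X,Y]\cdot\ideal{f,g}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $Y=1$, keeping the names $f,g,h$. Over either $R$ or $K$, the
homogeneous membership in question is equivalent to the existence of
polynomials $a,b$ in $X$ such that
\begin{equation}
\label{eqn:membership}
h=af+bg,\qquad \deg a\leq t-r,\qquad \deg b\leq t-s,
\end{equation}
where $\deg 0=-\infty$. Choose $\mu,\nu\in\ZZ$ with $\mu r+\nu s=1$, and
let $\gamma=\alpha^\mu\beta^\nu\in R$. In $R[X]/\ideal{f,g}$ the element
$X$ is a unit, $\alpha^s=X^{rs}=\beta^r$, and
$X=X^{\mu r+\nu s}=\gamma$. Hence
\begin{equation}
\label{eqn:two elements}
\alpha^s-\beta^r\quad\text{and}\quad X-\gamma
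\quad\text{belong to}\quad R[X]\cdot\ideal{f,g}.
\end{equation}

(1) Since $\alpha^s-\beta^r$ is invertible in $K$, we can write
$h=af+bg$ in $K[X]$. Replace $a$ by its remainder modulo $g$, and adjust
$b$ accordingly. Then $\deg a\leq s-1\leq t-r$, so $bg=h-af$ has degree
at most $t$, and \eqref{eqn:membership} holds.

(2) Let $a,b\in K[X]$ satisfy \eqref{eqn:membership}, so that
$\deg a\leq s-2$. By \eqref{eqn:two elements} there are $P,Q\in R[X]$
with $X-\gamma=Pf+Qg$, and therefore
\[
(X-\gamma)\,a=Ph+(aQ-bP)\,g .
\]
The left side has degree less than $s=\deg g$. It is thus the remainder
of $Ph$ on division by $g$, and so lies in $R[X]$. As $X-\gamma$ and $g$
are monic, we obtain first $a\in R[X]$, and then $b=(h-af)/g\in R[X]$.
\end{proof}

\begin{remark}
Part~(1) is a case of the classical degree bound behind Sylvester's
resultant; see~\cite[Chapter~3]{CLO}. Here the resultant is
$\pm(\alpha^s-\beta^r)$; resultants of binomial forms in more variables
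are studied in~\cite{JLN}. The threshold $r+s-1$ is also that of the
periodicity theorem of Fine and Wilf~\cite{FW} for coprime periods. The
degree count in part~(2) is akin to the one in their generating function
proof, where the common factor $X-1$ of $X^r-1$ and $X^s-1$ plays the
role of $X-\gamma$.
\end{remark}

\section{Lattice basis ideals and localization}
\label{sec:background}

We now introduce the ideals to be studied, and recall how localization
isolates a primary component. The field $\kk$ is arbitrary.

\begin{convention}
\label{conv:B}
In the rest of the article, $B=[b_{k\ell}]\in\ZZ^{n\times 2}$ has rank
two, and $b_k$ is its $k$th row.
\end{convention}

\begin{definition}
\label{def:lattice basis}
The \emph{codimension two lattice basis ideal} of $B$ is
\[
I(B)=\Big\langle\,
\prod_{b_{k\ell}>0}x_k^{b_{k\ell}}-\prod_{b_{k\ell}<0}x_k^{-b_{k\ell}}
\;\Big|\; \ell=1,2\,\Big\rangle\subseteq\kk[x].
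\]
If $b_i$ and $b_j$ are linearly dependent and lie in opposite open
quadrants of $\ZZ^2$, we call $\ideal{x_i,x_j}$ an \emph{Andean prime}
of $I(B)$, and the corresponding primary component an \emph{Andean
component}.
\end{definition}

Andean primes are usually defined as the associated primes with unbounded
multigraded Hilbert function. That the two definitions agree is shown
in~\cite[Example~3.6]{EM}, from the list of associated primes due to
Ho\c{s}ten and Shapiro~\cite{HS}. Our proofs do not depend on this.

\begin{notation}
\label{not:rings}
Given distinct indices $i,j$, let $z=\prod_{k\neq i,j}x_k$ and
\[
R_0=\kk[x_k\mid k\neq i,j]\ \subseteq\
R=R_0[z^{-1}]\ \subseteq\
K=\kk(x_k\mid k\neq i,j).
\]
Thus $\kk[x]=R_0[x_i,x_j]$, and every ideal $I\subseteq\kk[x]$ satisfies
\begin{equation}
\label{eqn:saturation}
(I:z^\infty)=\kk[x]\cap\big(R[x_i,x_j]\cdot I\big).
\end{equation}
\end{notation}

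Extending to a field of rational functions and contracting back is a
standard device in primary decomposition; see for instance~\cite{GTZ}.
We need the following case.

\begin{lemma}
\label{lemma:localization}
Let $I\subseteq\pp=\ideal{x_i,x_j}$ be an ideal of $\kk[x]$ such that
$K[x_i,x_j]\cdot I$ contains a power of $x_i$ and a power of $x_j$. Then
$\pp$ is a minimal prime of $I$, with primary component
$\kk[x]\cap\big(K[x_i,x_j]\cdot I\big)$.
\end{lemma}

\begin{proof}
The ring $K[x_i,x_j]$ is the localization of $\kk[x]$ at
$U=R_0\smallsetminus\{0\}$. By hypothesis, $\pp$ is the only prime that
contains $I$ and is disjoint from $U$; in particular it is minimal over
$I$. Localizing $I$ at $U$ and contracting gives the intersection of the
primary components whose primes are disjoint from $U$
\cite[Proposition~4.9]{AM}.
\end{proof}

\section{Andean components and the Andean arrangement}
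\label{sec:components}

We can now prove \cite[Theorem~5.1]{EM}, over an arbitrary field.
Afterwards we apply it to the Andean arrangement.

\begin{theorem}[Eser and Matusevich]
\label{thm:component}
Let $b_i$ and $b_j$ be linearly dependent rows of $B$ in opposite open
quadrants of $\ZZ^2$. After changing the signs of columns, which does not
affect $I(B)$, assume $b_{i1},b_{i2}>0$. Set $d=\gcd(b_{i1},b_{i2})$,
define $\lambda>0$ by $b_j=-\lambda b_i$, and let
\[
\sM=\big\langle
x_j^{\lambda(b_{i1}+b_{i2}-d)},\
x_i^{d}x_j^{\lambda(b_{i1}+b_{i2}-2d)},\
x_i^{2d}x_j^{\lambda(b_{i1}+b_{i2}-3d)},\ \dots,\
x_i^{b_{i1}+b_{i2}-d}\big\rangle .
\]
Then $\ideal{x_i,x_j}$ is a minimal prime of $I(B)$, and its primary
component is
\[
\sC=(I(B):z^\infty)+\sM,\qquad\text{where } z=\prod_{k\neq i,j}x_k .
\]
Moreover, every monomial in $\sC$ belongs to $\sM$.
\end{theorem}

\begin{proof}
Let $I=I(B)$ and use Notation~\ref{not:rings}. Write $b_i=d(r,s)$ and
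$b_j=-e(r,s)$, where $e=\lambda d$. Since $r,s$ are coprime and $er,es$
are integers, $e$ is an integer. Put $X=x_i^d$ and $Y=x_j^e$, so that
\[
\sM=\ideal{X,Y}^{r+s-1}.
\]
Up to units of $R$, the two generators of $I$ are $f=X^r-\alpha Y^r$ and
$g=X^s-\beta Y^s$, where
\[
\alpha=\prod_{k\neq i,j}x_k^{-b_{k1}},\qquad
\beta=\prod_{k\neq i,j}x_k^{-b_{k2}} .
\]
If $\alpha^s=\beta^r$, then $sb_{k1}=rb_{k2}$ for all $k\neq i,j$. This
also holds for $k=i,j$, which contradicts the fact that $B$ has rank two.
So Proposition~\ref{prop:division} applies.

By Proposition~\ref{prop:division}(1), $\sM\subseteq K[x_i,x_j]\cdot I$.
Lemma~\ref{lemma:localization} then shows that $\ideal{x_i,x_j}$ is a
minimal prime of $I$, with primary component
$\sC=\kk[x]\cap\big(K[x_i,x_j]\cdot I\big)$. This ideal contains both
$\sM$ and $(I:z^\infty)$.

Conversely, let $h\in\sC$. Group its terms as
\begin{equation}
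\label{eqn:pieces}
h=\sum_{u=0}^{d-1}\ \sum_{v=0}^{e-1}\ \sum_{t\geq 0}
x_i^ux_j^v\,h_{uvt},
\qquad h_{uvt}\in R_0[X,Y]\ \text{a form of degree } t \text{ in } X,Y.
\end{equation}
The monomials $x_i^ux_j^v$ in this sum are a basis of $K[x_i,x_j]$ over
$K[X,Y]$, and $f,g$ are forms in $X,Y$. Therefore
$h\in K[x_i,x_j]\cdot\ideal{f,g}$ implies that each $h_{uvt}$ lies in
$K[X,Y]\cdot\ideal{f,g}$. If $t\geq r+s-1$, then $h_{uvt}\in\sM$. If
$t<r+s-1$, then $h_{uvt}\in(I:z^\infty)$ by
Proposition~\ref{prop:division}(2) and \eqref{eqn:saturation}. Hence
$h\in(I:z^\infty)+\sM$.

Finally, if $h\in\sC$ is a monomial, then \eqref{eqn:pieces} has a single
nonzero summand, so $h$ lies in $\sM$ or in $(I:z^\infty)$. The latter is
impossible, because every element of $I$ vanishes at $(1,\dots,1)$ and no
monomial does.
\end{proof}

For the application, let $\kk=\CC$, and let $A$ be an $(n-2)\times n$
integer matrix with $AB=0$ whose columns $a_1,\dots,a_n$ generate
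$\ZZ^{n-2}$. Grade $\CC[x]$ by $\deg(x_k)=a_k$. The ideal $I(B)$ is
homogeneous, and so is the ideal $\sC$ of Theorem~\ref{thm:component}.

\begin{definition}[\cite{DMM-D}]
\label{def:Andean}
The \emph{quasidegree set} $\qdeg(V)$ of a graded $\CC[x]$-module $V$ is
the Zariski closure in $\CC^{n-2}$ of
$\{\delta\in\ZZ^{n-2}\mid V_\delta\neq0\}$. The \emph{Andean arrangement}
of $I(B)$ is $\bigcup_{\sC}\qdeg(\CC[x]/\sC)$, where $\sC$ ranges over
the Andean components.
\end{definition}

For the role of this arrangement in the holonomicity of Horn systems,
see~\cite{DMM-D,BMW} and \cite[Theorems~5.5 and~5.6]{EM}. The next result
describes the contribution of each component. Its proof follows the first
part of the proof of \cite[Proposition~5.7]{EM}. We write
$\NN=\{0,1,2,\dots\}$.

\begin{proposition}
\label{prop:qdeg}
In the situation of Theorem~\ref{thm:component}, write $\lambda=p/q$ with
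$p,q$ coprime positive integers. There is a row vector $w\in\QQ^{n-2}$
such that $wA$ has $i$th entry $p$, $j$th entry $q$, and no other nonzero
entries. We have
$\qdeg(\CC[x]/\sC)=\{\delta\in\CC^{n-2}\mid w\cdot\delta\in E\}$, where
\[
E=\Big\{\,pu+qv\;\Big|\;u,v\in\NN,\ \
\Big\lfloor\frac{u}{d}\Big\rfloor+
\Big\lfloor\frac{v}{\lambda d}\Big\rfloor
\leq\frac{b_{i1}+b_{i2}}{d}-2\,\Big\}.
\]
\end{proposition}

\begin{proof}
The rows of $A$ are a basis of the space of linear relations among the
rows of $B$, and the relations involving only $b_i$ and $b_j$ are the
multiples of $pb_i+qb_j=0$. So $w$ exists, and its multiples are the only
row vectors that annihilate $a_k$ for all $k\neq i,j$. These columns
therefore span the hyperplane $w\cdot\delta=0$, and the monoid they
generate is Zariski dense in it.

By Theorem~\ref{thm:component}, the degrees in which $\CC[x]/\sC$ is
nonzero are the degrees of the monomials outside $\sM$. These monomials
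are the products of an arbitrary monomial in the variables $x_k$,
$k\neq i,j$, with $x_i^ux_j^v$, for one of the finitely many pairs
$(u,v)$ in the definition of $E$. For fixed $(u,v)$, their degrees are
dense in the hyperplane $w\cdot\delta=pu+qv$.
\end{proof}

\begin{example}
\label{ex:correction}
As in \cite[Example~5.10]{EM}, take
\[
B=\begin{bmatrix}
\phantom{-}2&\phantom{-}4\\ -2&-4\\ \phantom{-}1&\phantom{-}1
\end{bmatrix},\qquad
A=\begin{bmatrix}1&1&0\end{bmatrix},\qquad
I(B)=\ideal{x_1^2x_3-x_2^2,\ x_1^4x_3-x_2^4}.
\]
Here $d=2$, $p=q=1$ and $\sM=\ideal{x_1^4,x_1^2x_2^2,x_2^4}$, so
Proposition~\ref{prop:qdeg} gives the Andean arrangement $\{0,1,2,3,4\}$.
This can be checked by hand. Modulo the first generator of $I(B)$, the
second equals $x_1^4x_3(1-x_3)$. Hence
$\sC=\ideal{x_1^2x_3-x_2^2,\ x_1^4}$, and $\CC[x]/\sC$ is free over
$\CC[x_3]$ on the monomials $x_1^ux_2^v$ with $u\leq3$ and $v\leq1$.

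The closed form stated in \cite[Proposition~5.7 and Theorem~5.8]{EM}
would also include the degree $5$, and should be replaced by the set $E$
above. The discrepancy arises only in the final enumeration of degrees
there, and has no bearing on \cite[Theorem~5.1]{EM}.
\end{example}

\end{document}
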